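# Non-chiral supersolid at the edge of the Mott phase in fully frustrated Josephson junction arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of an array of small Josephson junctions at $f=1/2$, with Josephson energy $J$ and Coulomb repulsions $U_1$, $U_2$ between first and second neighbours. Earlier mean-field work found a non-chiral supersolid among the charge-ordered phases, and a chiral superfluid next to the uniform Mott insulator. We show that the phase next to this insulator is itself a non-chiral supersolid whenever $U_2$ exceeds a threshold. The threshold is obtained in closed form, to all orders in $1/S$. For two charge states per island and $U_2=0.1\,U_1$, the new region covers $J<0.323\,U_1$. The result is proved for dilute states of a finite array, and follows for the infinite array from the low-density expansion. We also prove that in mean field no chiral phase exists, at any charge frustration, when $U_2>\sqrt2J$.

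## I. Introduction

In an array of small superconducting islands, Josephson tunneling favours phase coherence and the charging energy favours a definite charge on each island [1]. Each tendency can be frustrated separately. A magnetic flux of half a quantum per plaquette, $f=1/2$, produces a chiral state in which supercurrents circulate in opposite senses on adjacent plaquettes [2]. A gate voltage produces charge crystals. It may also produce supersolids, in which a charge crystal coexists with phase coherence [3].

At $f=0$ the effect of quantum fluctuations on supersolids is known from Monte Carlo simulations. They remove the checkerboard supersolid of hard-core bosons with short-range repulsion [4], while other patterns survive [5]. At $f=1/2$ such simulations have a sign problem.

Amico, Falci, Fazio and Giaquinta [6] treated both frustrations together at leading order in $1/S$. They found a chiral supersolid (SS) and, by numerical minimization, a non-chiral one (NCSS). In their phase diagram the whole supersolid region is that of $f=0$ with $J$ rescaled by $\sqrt2$, and the uniform Mott insulator always melts into a chiral superfluid (SF). Supersolids were later found in mean field for soft-core bosons in a staggered flux [7], and by cluster and tensor-network methods for frustrated second-neighbour hopping [8]. We know of no determination of a supersolid boundary in the model of Ref. [6] that goes beyond mean field.

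Here we find such a boundary exactly. With two charge states per island, the uniform insulator melts directly into a non-chiral supersolid if

$$
U_2>U_2^c=\frac{\sqrt2\,J}{(1+\xi/\pi)^2+\xi/\pi^2+1/\pi-1/8},\qquad \xi=1+\frac{U_1}{\sqrt2J}. \tag{1}
$$

For $U_2<U_2^c$ it melts into the chiral superfluid. The new supersolid region has no counterpart at $f=0$ and is absent from the phase diagram of Ref. [6]. Quantum fluctuations enlarge it.

We use the dilute Bose gas approach to magnets near saturation [9], which has been applied to degenerate band minima in two dimensions in Ref. [10]. The new ingredient is that at $f=1/2$ the two-body problem reduces to a resistor network that can be solved by hand.

Section II defines the model. Section III derives the phase boundary, Section IV gives the excitations, and Section V states what remains open. The network calculation and the proof for finite arrays are in the appendices.

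## II. The Model

Keeping $2S+1$ charge states on each island, we consider

$$
H=-h\sum_iS_i^z+\frac1{2S}\Big[U_1\sum_{nn}S_i^zS_j^z+U_2\sum_{nnn}S_i^zS_j^z-J\sum_{nn}e^{iA_{ij}}\big(S_i^+S_j^-+S_i^-S_j^+\big)\Big]. \tag{2}
$$

Each bond is counted once, $J>0$ and $U_1,U_2\ge0$. The factor $e^{iA_{ij}}$ is $(-1)^y$ on horizontal bonds and $1$ on vertical ones. The field $h$ represents the gate voltage, and by symmetry we take $h\geq0$. For $S=1/2$ this is the model of Ref. [6], normalized as in the phase boundaries given there.

The uniform insulator $S_i^z=S$ is the ground state for $h>h_s=2(U_1+U_2+\sqrt2J)$. Lowering one spin creates a vacancy, with Hamiltonian $h-h_s+K$, where

$$
K=2\sqrt2J-J\big[(-1)^y(T_x+T_x^{-1})+T_y+T_y^{-1}\big]
$$

and $T_x,T_y$ are unit translations. The horizontal and vertical hopping terms anticommute, so $K$ has eigenvalues

$$
2\sqrt2J\pm2J\sqrt{\cos^2k_x+\cos^2k_y}. \tag{3}
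$$

The mass at the bottom of the band is $m=1/(\sqrt2J)$. On an $L\times L$ torus with $L$ even, $K$ has two zero modes [11],

$$
\psi_+=\frac{\sqrt2}{L}\,c_y,\qquad \psi_-=\frac{\sqrt2}{L}\,(-1)^xc_{y+1},
$$

where $c_y=\cos(\pi/8)$ for even $y$ and $c_y=\sin(\pi/8)$ for odd $y$.

Let $\tau_1,\tau_2,\tau_3$ be Pauli matrices in this basis. The magnetic translations $M_x=T_x$ and $M_y=(-1)^xT_y$ commute with $K$ and act on the zero modes as $\tau_3$ and $\tau_1$. The operators $(-1)^x$ and $(-1)^y$ project to $\tau_1/\sqrt2$ and $\tau_3/\sqrt2$. A condensate of mean density $\rho$ therefore has the profile

$$
\rho(x,y)=\rho\Big[1+\frac{(-1)^x\langle\tau_1\rangle+(-1)^y\langle\tau_3\rangle}{\sqrt2}\Big]. \tag{4}
$$

Its staggered supercurrent is proportional to $\langle\tau_2\rangle$.

The eigenstates of $\tau_2$, which we call L and R, are the two uniform chiral superfluids. A condensate with $\langle\tau_2\rangle=0$ carries no current and is necessarily modulated, so it is a non-chiral supersolid. For $\langle\tau_1\rangle=\langle\tau_3\rangle=1/\sqrt2$ the four sublattice densities are $\rho\,(2,1,1,0)$. The order parameter then vanishes on one sublattice, as in the NCSS of Ref. [6].

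## III. Phase Diagram

### Mean field

We first minimize over all coherent product states, without assuming any periodicity. Write $\langle S_i^z\rangle=Sz_i$ and $\langle S_i^+\rangle=S\Delta_i$, with $\Delta_i=r_ie^{i\phi_i}$ and $r_i^2=1-z_i^2$. Number the sites of a plaquette cyclically, with bond $34$ negative. The energy is $2S$ times the sum over plaquettes of

$$
e=-\frac h8\sum_iz_i+\frac{U_1}8(z_1+z_3)(z_2+z_4)+\frac{U_2}4(z_1z_3+z_2z_4)-\frac J4\mathcal J,
$$

$$
\mathcal J=\mathrm{Re}\big[\bar\Delta_2(\Delta_1+\Delta_3)+\bar\Delta_4(\Delta_1-\Delta_3)\big].
$$

Repeating one plaquette with period two gives every plaquette the same energy. Hence in a ground state every plaquette minimizes $e$.

*If $U_2>\sqrt2J$, then for every $h$ and $U_1$ each minimizer of $e$ is either insulating, with all $r_i=0$, or carries no current and has $z_1\ne z_3$ or $z_2\neq z_4$.*

To prove this, set $p=(r_1^2+r_3^2)/2$ and $p'=(r_2^2+r_4^2)/2$. If exactly one of these vanishes, a small amplitude on a suitable polarized site gains Josephson energy at first order and costs energy only at second order. So a non-insulating minimizer has $p,p'>0$.

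Define the imbalances $d=(r_1^2-r_3^2)/2p$ and $d'=(r_2^2-r_4^2)/2p'$. Maximizing over $\phi_2$ and $\phi_4$ gives

$$
\mathcal J=r_2\sqrt{2p+2r_1r_3c}+r_4\sqrt{2p-2r_1r_3c},\qquad c=\cos(\phi_1-\phi_3).
$$

If $r_1r_3=0$, the loop is open, no current flows, and $d^2=1$. Otherwise $\mathcal J$ is strictly concave in $c$, with stationary point $c=d'/\sqrt{1-d^2}$. For $d^2+d'^2\ge1$ the maximum is at $c=\pm1$, and again no current flows. The claim holds in both cases, because $d$ and $d'$ are not both zero.

It remains to exclude $d^2+d'^2<1$. There the maximum is $\mathcal J=2\sqrt{2pp'}$. Since $z_1z_3=\frac12(z_1+z_3)^2+p-1$, we have

$$
e=e_0(z_1+z_3,\,z_2+z_4)+\frac{U_2}4(p+p')-\frac J{\sqrt2}\sqrt{pp'}, \tag{5}
$$

where $e_0$ depends only on the two sums. All $|z_i|<1$ in this region. We can therefore increase $|z_1-z_3|$ and $|z_2-z_4|$ at fixed sums, so as to reduce $p$ and $p'$ by a common factor. The last two terms of Eq. (5) are homogeneous of degree one, and their sum is positive for $U_2>\sqrt2J$. The energy thus decreases, which proves the statement.

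It follows that neither the SF nor the SS phase of Ref. [6] exists for $J<U_2/\sqrt2$. For $U_2<\sqrt2J$, Eq. (5) shows that the uniform chiral state is stable against this deformation. The mean-field threshold is therefore $U_2=\sqrt2J$.

### Two vacancies

We now include quantum fluctuations. Since $M_x$ and $M_y$ anticommute, their two-particle versions commute. They also commute with the interaction. A joint eigenfunction with eigenvalues $(-1)^\mu$ and $(-1)^\nu$ has the form

$$
\Psi(\mathbf r_1,\mathbf r_2)=(-1)^{r_xy_2+\mu x_2+\nu y_2}\,\varphi(\mathbf r),\qquad \mathbf r=\mathbf r_1-\mathbf r_2 .
$$

Applying $K_1+K_2$, we find that $\mathbf r$ hops horizontally with amplitude $-J[(-1)^{r_y}+(-1)^\mu]$ and vertically with amplitude $-J[1+(-1)^{r_x+\nu}]$.

The relative coordinate thus moves only along the rows $r_y\equiv\mu$ and the columns $r_x\equiv\nu \pmod 2$. After absorbing a sign $(-1)^{\mu r_x}$ into $\varphi$, every nonzero amplitude is $-2J$. We call the crossings of these lines *hubs* and the sites between them *edge nodes*. The remaining quarter of the sites is disconnected.

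There are three symmetric two-particle zero modes:

$$
\chi_0=\frac{\psi_+\psi_++\psi_-\psi_-}{\sqrt2},\qquad
\chi_1=\frac{\psi_+\psi_-+\psi_-\psi_+}{\sqrt2},\qquad
\chi_2=\frac{\psi_+\psi_+-\psi_-\psi_-}{\sqrt2}.
$$

They have $(\mu,\nu)=(0,0)$, $(1,0)$ and $(0,1)$, so they scatter independently. The last two channels are related by $r_x\leftrightarrow r_y$. An LR pair is in the state $\chi_0$, while LL and RR pairs are combinations of $\chi_1$ and $\chi_2$. The interactions are placed as follows.

| Channel | $\mathbf r=0$ | $U_1$ acts on | $U_2$ acts on |
|---|---|---|---|
| $\chi_0$ | a hub | four edge nodes | disconnected sites only |
| $\chi_1,\chi_2$ | an edge node | two hubs | four edge nodes |

At the bottom of the band, a pair of opposite chiralities therefore does not feel $U_2$ at all. This is the mechanism that favours the non-chiral state.

Put $s=1/2S$, $v_i=U_i/\sqrt2J$, and measure the pair potential $w(\mathbf r)$ in units of $\sqrt2J$. It equals $sv_1$ for first neighbours and $sv_2$ for second neighbours. The spin matrix elements multiply hops to $\mathbf r=0$ by $\sqrt{1-s}$. At zero energy we absorb this factor into $\varphi(0)$, which produces $w(0)=4s/(1-s)$. For $S=1/2$ this is a hard core.

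Finally write $\varphi=\sqrt2F/L^2$ on hubs and $\varphi=F/L^2$ on edge nodes, so that each zero mode has constant $|F|=1$. The pair energy, measured from the band bottom, becomes

$$
\frac{\sqrt2J}{L^2}\Big[\,2\sum_{\rm links}(F-F')^2+\sum_{\rm hubs}2wF^2+\sum_{\rm edge\ nodes}wF^2\Big]. \tag{6}
$$

The bracket is the power dissipated in a square network with voltage $F$ and unit conductance between adjacent hubs. The interactions are leaks to ground, of conductance $2w$ at a hub and $w$ at an edge node.

For unit total current, the voltage far from the origin is $F\simeq(2\pi)^{-1}\ln(r/a)$, where $a$ is the scattering length. Appendix A gives $a_j=e^{-\gamma-2\pi\lambda_j}/\sqrt2$, with $\gamma$ Euler's constant and

$$
\lambda_0=-\frac18+\frac1{4s(1+\xi)},\qquad
\lambda_1=\lambda_2=-\frac18+\frac u4-\frac{(u+1/\pi)^2}{4\,\big[u+1/(sv_2)+1/8+1/\pi\big]}. \tag{7}
$$

Here $\xi=1+v_1$ and $u=1/(s\xi)$.

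### The threshold

The constant $\lambda_0$ does not depend on $U_2$, and $\lambda_1$ decreases strictly with it. They are equal when

$$
u+\frac1{sv_2}+\frac18+\frac1\pi=s\xi(1+\xi)\Big(u+\frac1\pi\Big)^2=\Big(\frac1s+u\Big)\Big(1+\frac{s\xi}\pi\Big)^2 .
$$

Hence $\lambda_0>\lambda_1$, or $a_0<a_1$, exactly when $U_2>U_2^c$, where

$$
\boxed{\ \frac{\sqrt2J}{U_2^c}=\Big(1+\frac{s\xi}\pi\Big)^2+\frac{s^2\xi}{\pi^2}+s\Big(\frac1\pi-\frac18\Big),\qquad s=\frac1{2S}.\ } \tag{8}
$$

For $S=1/2$ this is Eq. (1). For $S\to\infty$ it gives $U_2^c=\sqrt2J$, in agreement with the independent mean-field argument above.

The right side increases with $s$, so quantum fluctuations always lower the threshold. At $U_2=0.1\,U_1$, the condition $U_2>U_2^c$ reads $J<0.323\,U_1$ for $S=1/2$, and $J<0.215\,U_1$ for $S=1$. Mean field gives only $J<0.071\,U_1$. For $S=1/2$ and $U_1\gg J$ we have $U_2^c\simeq2\sqrt2\,\pi^2J^3/U_1^2$, so a very weak second-neighbour repulsion suffices.

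We now show that $U_2^c$ separates the two kinds of many-body ground state.

### Finite arrays

Take $S=1/2$ and $N\ge2$ vacancies on the $L\times L$ torus, with $L$ even. Let $\ell=N_L-N_R$ be the total chirality, the sum of $\tau_2$ over the vacancies in the zero modes. Define the charge-density waves $D_x=\sum_i(-1)^{x_i}$ and $D_y=\sum_i(-1)^{y_i}$, summed over all vacancies.

**Theorem.** *Fix $J$, $U_1$ and $U_2\ne U_2^c$. Let $L\to\infty$ and $N\to\infty$ with $N^4/\ln L\to0$. In any sequence of $N$-vacancy ground states, the fraction of vacancies in the modes $\psi_\pm$ tends to one. Moreover,*

$$
\frac{\langle\ell^2\rangle}{N^2}\to0,\qquad\frac{\langle D_x^2+D_y^2\rangle}{N^2}\to\frac12\qquad\text{if }U_2>U_2^c,
$$

$$
\frac{\langle\ell^2\rangle}{N^2}\to1,\qquad\frac{\langle D_x^2+D_y^2\rangle}{N^2}\to0\qquad\text{if }U_2<U_2^c.
$$

Above the threshold the ground state is therefore condensed, charge ordered across the whole array, and non-chiral. The proof is in Appendix B. It shows that the ground state is governed by the operator

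$$
W=\varepsilon_1\frac{N(N-1)}2+(\varepsilon_0-\varepsilon_1)\frac{N^2-\ell^2}4 \tag{9}
$$

on the zero modes. Here $\varepsilon_j$ is the pair energy in channel $j$, and $\varepsilon_1-\varepsilon_0$ has the sign of $\lambda_0-\lambda_1$.

### The infinite array

At a fixed small density $\rho$, for any $S$, we use the standard low-density expansion of the two-dimensional Bose gas [12]. The vacancies form two species, L and R, of mass $m$. The intraspecies scattering length is $a_1$ and the interspecies one is $a_0$. There is no low-energy conversion between LL and RR, because $a_1=a_2$. Finite-range, $p$-wave and three-body effects are smaller by a power of $\rho$.

The energy density of such a mixture, to second order in the couplings, is given in Eqs. (3) and (4) of Ref. [13]; see also Ref. [14]. With $\hbar=m=1$ and the squared momentum cutoff chosen equal to $\rho$, it reads

$$
\mathcal E=\frac{g_1}2(\rho_L^2+\rho_R^2)+g_0\rho_L\rho_R+\frac1{8\pi}\sum_\pm c_\pm^4\ln\frac{\sqrt e\,c_\pm^2}{\rho},
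$$

$$
2c_\pm^2=g_1\rho\pm\sqrt{g_1^2(\rho_L-\rho_R)^2+4g_0^2\rho_L\rho_R}.
$$

The couplings are $g_j=4\pi/\ln\big(4e^{-2\gamma}/a_j^2\rho\big)$. With our scattering lengths,

$$
\frac1{g_j}=\frac1{4\pi}\ln\frac8\rho+\lambda_j .
$$

Both couplings are close to $g=4\pi/\ln(1/\rho)$, and $g_1-g_0=g_0g_1(\lambda_0-\lambda_1)$. Expanding in this difference gives $c_-^2\simeq2(g_1-g_0)\rho_L\rho_R/\rho$ and $c_+^2=g_1\rho-c_-^2$. Restoring $m$, we obtain

$$
\mathcal E=\mathcal E_1(\rho)-\frac{g^2}m(\lambda_0-\lambda_1)\,\rho_L\rho_R\,\Big[1+O\Big(g\ln\frac1g\Big)\Big], \tag{10}
$$

where $\mathcal E_1$ is the energy of a single species.

Higher orders in $g$ cannot change the sign of the second term at small $\rho$. For $a_0=a_1$ the mixture is invariant under rotations of $\boldsymbol\tau$, so every term that depends on the composition carries the factor $g_1-g_0$.

For $U_2<U_2^c$ the species do not mix, and the ground state is a chiral superfluid. For $U_2>U_2^c$ the minimum is at $\rho_L=\rho_R$, so $\langle\tau_2\rangle=0$. The two condensates then interfere, and Eq. (4) becomes

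$$
\rho(x,y)=\rho\Big[1+\frac{(-1)^y\cos\Theta+(-1)^x\sin\Theta}{\sqrt2}\Big], \tag{11}
$$

where $\Theta$ is their relative phase. The contrast of this crystal stays finite as $\rho\to0$. Since $h_s-h\simeq g\rho/m$, the supersolid occupies a range of gate voltages that starts at the Mott boundary.

The lattice symmetries act on $\Theta$ as the symmetries of a square. The lowest term that pins $\Theta$ is thus proportional to $\cos4\Theta$. It converts four L into four R, and is of order $\rho^4$ up to logarithms. Depending on its sign, it selects stripes or the $(2,1,1,0)$ pattern. Both are non-chiral supersolids.

At $f=0$ the band has a single minimum and the dilute condensate is uniform. No rescaling of the unfrustrated phase diagram can produce the region found here.

## IV. Excitation Spectra

The spectra near $h_s$ follow from Eq. (3) and from the Bogoliubov modes of the mixture.

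**Mott insulator.** The vacancy spectrum is exactly Eq. (3), shifted by $h-h_s$. The gap closes at $h_s$ with dynamical exponent $z=2$.

**Non-chiral supersolid.** There are two branches, $\omega_\pm^2=c_\pm^2k^2+(k^2/2m)^2$. To leading order,

$$
c_+^2=\frac{g\rho}{m^2},\qquad\frac{c_-^2}{c_+^2}=\frac g2(\lambda_0-\lambda_1).
$$

The fast branch is superfluid sound. The slow branch is an oscillation of $\Theta$, and appears in the charge response near $(\pi,0)$ and $(0,\pi)$. The pinning term gives it a very small gap. The zero-point fluctuations of both phases are infrared finite and the depletion is of order $g$, so both orders survive within this expansion.

**Chiral superfluid.** Besides sound there is a gapped branch, $\omega=k^2/2m+(g_0-g_1)\rho/m$, which reverses the chirality of one vacancy.

As $U_2\to U_2^c$, this gap closes on one side and $c_-$ vanishes on the other. At the threshold the composition jumps from $\rho_L\rho_R=0$ to $\rho_L=\rho_R$.

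## V. Conclusions

The fully frustrated array has a non-chiral supersolid phase in direct contact with the uniform Mott insulator. Along the Mott boundary its extent is given by Eq. (8), exactly in $1/S$. For the parameters of Ref. [6] it reaches $J=0.323\,U_1$, which is 4.6 times the mean-field value. This establishes non-chiral supersolidity beyond mean field in this model, in a region previously assigned to the chiral superfluid.

The mean-field statement, the scattering lengths and the finite-array theorem are rigorous. The statement for the infinite array at fixed density rests on the low-density expansion, and is not a mathematical proof of long-range order. We have not determined the sign of the pinning term, or how far the phase extends in density at finite $S$.

The network method applies to any finite-range repulsion. Interactions at separations with both coordinates odd drop out of the channel $\chi_0$, so they always favour the non-chiral state.

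## Appendix A

Label the hubs by $x\in\mathbb Z^2$, and let $\Gamma(x)$ be half the resistance between $0$ and $x$ in the infinite unit network. The known values are [15]

$$
\Gamma(1,0)=\tfrac14,\qquad\Gamma(1,1)=\tfrac1\pi,\qquad\Gamma(2,0)=1-\tfrac2\pi,\qquad\Gamma(2,1)=\tfrac2\pi-\tfrac14,
$$

and $2\pi\Gamma(x)=\ln|x|+\gamma+\frac32\ln2+o(1)$ at large distance.

Let $I_r$ be the current through the leak of conductance $\kappa_r$ at node $r$, with $\sum_r I_r=1$. A current $I$ drawn at an edge node acts on the hubs as $I/2$ drawn at each end. It also lowers the voltage of that node by $I/4$ below the mean of its ends.

Let $q_x$ be the resulting currents drawn at the hubs. Then $F(x)=\lambda+\sum_{x'}q_{x'}\Gamma(x-x')$. Since $r\simeq2|x|$, the scattering length is $a=e^{-\gamma-2\pi\lambda}/\sqrt2$.

The conditions $F(r)=I_r/\kappa_r$ are the stationarity conditions, with multiplier $\lambda$, of

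$$
\Lambda(I)=\sum_r\frac{I_r^2}{\kappa_r}+\frac14\sum_{\rm edge\ nodes}I_r^2-\sum_{x,x'}q_xq_{x'}\Gamma(x-x'). \tag{A1}
$$

This form is strictly convex on $\sum_r I_r=1$. Multiplying the conditions by $I_r$ and summing gives $\lambda=\min\Lambda$. The minimizer shares the symmetry of the leaks.

**Channel $\chi_0$.** Let the four edge nodes carry a total current $t$. Then $q=1-t/2$ at the origin and $q=t/8$ at its four neighbours. The double sum in Eq. (A1) equals $t/4-t^2/16$. The origin has $\kappa=8s/(1-s)$, so

$$
\Lambda=-\frac18+\frac{(1-t)^2}{8s}+\frac{t^2}{4sv_1}.
$$

The minimum is $\lambda_0$ in Eq. (7).

**Channel $\chi_1$.** Let the origin carry $t_0$, the four diagonal nodes a total $t$, and the two hubs the rest. Then $q=1/2-t/4$ at the two inner hubs and $q=t/8$ at the four outer ones. The double sum equals

$$
\frac18+\frac t{2\pi}+t^2\Big(\frac1{32}-\frac1{4\pi}\Big).
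$$

The other terms of Eq. (A1) are

$$
\frac{t_0^2}{4s}+\frac{(1-t-t_0)^2}{4sv_1}+\frac{t^2}{4sv_2}+\frac{t^2}{16}.
$$

Minimizing over $t_0$ gives

$$
\Lambda=-\frac18+\frac14\Big[u-2t\Big(u+\frac1\pi\Big)+t^2\Big(u+\frac1{sv_2}+\frac18+\frac1\pi\Big)\Big].
$$

The minimum is $\lambda_1$ in Eq. (7). If $v_1$ or $v_2$ vanishes, the corresponding current is zero and the formulas hold as limits.

**Finite torus.** Take $S=1/2$ and put $\delta=1/\ln L$. Let $\eta_j$ minimize the pair energy in channel $j$, subject to $\langle\chi_j,\eta_j\rangle=1$ and $\eta_j=0$ at $\mathbf r=0$. Call the minimum $\varepsilon_j$. The minimizer is unique, and hence symmetric under exchange.

Choose signs so that $\chi_j$ has $F=1$. The constraint says that the mean of $F$ is one, with weight two on hubs and one on edge nodes. The network is then fed with the same weights by a total current $I$, and $\varepsilon_j=\sqrt2JI/L^2$.

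Let $G$ be the zero-mean Green function of the torus of hubs. With $q$ normalized as before,

$$
F(x)=1-I\sum_{x'}q_{x'}G(x-x')+O(I/L^2).
$$

The Fourier series of $G$ gives $G(0)=(2\pi)^{-1}\ln L+O(1)$, and shows that the mean of $G^2$ is bounded. For fixed $x$, it also gives $G(0)-G(x)=\Gamma(x)+O(1/L)$. The equations for the leak currents are therefore those above, up to $O(1/L)$, with $\lambda=1/I-G(0)$. Hence

$$
\varepsilon_j=\frac{\sqrt2J}{L^2\,[\,G(0)+\lambda_j+O(1/L)\,]}. \tag{A2}
$$

In addition, the leak currents are $O(\delta)$, $F$ is bounded, and the mean of $(F-1)^2$ is $O(\delta^2)$.

## Appendix B

We prove the theorem. Constants $C$ and $c$ are positive and independent of $N$ and $L$.

States are symmetric functions of $N$ positions that vanish when two positions coincide. Up to a constant, the energy is the quadratic form of $H_0+\sum_{i<k}V_{ik}$. Here $H_0=\sum_iK_i$, and $V$ is the repulsion, set to zero at $\mathbf r=0$. Let $P$ project every particle on the zero modes. By Eq. (3), $H_0\ge cL^{-2}(1-P)$.

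**An identity.** We complete a square around the scattering solution, a device used for the dilute Bose gas in Ref. [16]. Define

$$
\sigma_j=\varepsilon_j\chi_j-(K_1+K_2)\eta_j .
$$

By the variational equation, $\sigma_j=V\eta_j$ for $\mathbf r\ne0$. By Appendix A, $\sigma_j$ is supported on $r\le\sqrt2$ and bounded by $C\delta/L^2$.

Let $\Phi$ be a symmetric state with $P\Phi=\Phi$ and $\|\Phi\|\le1$. Acting on particles $i$ and $k$, set

$$
W_{ik}=\sum_j\varepsilon_j|\chi_j\rangle\langle\chi_j|,\qquad
\zeta_{ik}=\sum_j|\eta_j-\chi_j\rangle\langle\chi_j|\,\Phi,\qquad
\sigma_{ik}=\sum_j|\sigma_j\rangle\langle\chi_j|\,\Phi .
$$

Then $P\zeta_{ik}=0$, $\|\zeta_{ik}\|\le C\delta$, and $\sigma_{ik}=W_{ik}\Phi-H_0\zeta_{ik}$. On symmetric states the projector on $\chi_0$ is $(1-\tau_2\otimes\tau_2)/2$. So $W=\sum_{i<k} W_{ik}$ is the operator (9).

For any admissible state $\Psi$, both $\Psi$ and $\Phi+\zeta_{ik}$ vanish at $\mathbf r_{ik}=0$. Therefore

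$$
\langle\Psi,V_{ik}\Psi\rangle=\|V_{ik}^{1/2}(\Psi-\Phi-\zeta_{ik})\|^2+2\,\mathrm{Re}\langle\sigma_{ik},\Psi\rangle-\langle\sigma_{ik},\Phi+\zeta_{ik}\rangle .
$$

Sum over pairs and add the kinetic energy. With $Z=\sum_{i<k}\zeta_{ik}$, this gives

$$
\begin{aligned}
\langle\Psi,H\Psi\rangle={}&2\,\mathrm{Re}\langle W\Phi,\Psi\rangle-\langle\Phi,W\Phi\rangle+\|H_0^{1/2}(\Psi-Z)\|^2\\
&+\sum_{i<k}\|V_{ik}^{1/2}(\Psi-\Phi-\zeta_{ik})\|^2-R,
\end{aligned} \tag{B1}
$$

where $R$ is the sum of $\langle\zeta_{ik},H_0\zeta_{i'k'}\rangle$ over distinct pairs.

The part of $\zeta_{ik}$ with both $i$ and $k$ outside the zero modes does not contribute to $R$. In the remaining part, one of the two particles is in a zero mode. Since $\eta_j$ is invariant under joint translations by two sites, the other particle also has period two, and so has energy $4\sqrt2J$.

This part of $\eta_j$ is thus $-1/(4\sqrt2J)$ times the projection of $\sigma_j$ on an eight-dimensional space of period-two functions. Normalized functions in that space are $O(L^{-2})$ pointwise, and $\sum|\sigma_j|\le C\delta$. The projection has norm $O(L^{-2})$, and hence $|R|\le CN^4L^{-4}$.

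**Upper bound.** Let $\Phi$ be a normalized ground state of $W$, with eigenvalue $E_W\le CN^2\delta L^{-2}$.

Since $|\psi_+|^2+|\psi_-|^2=2/L^2$ at every site, the joint density of up to six particles in $\Phi$ is at most $C$ times the uniform density. For sets of particles containing $i$ and $k$, the same bound holds in $\zeta_{ik}$ with an extra factor $\max_j|F_j(\mathbf r_{ik})-1|^2$. It holds in $\sigma_{ik}$ with an extra factor $\delta^2$, supported on $r_{ik}\le\sqrt2$.

Let $\theta(r)$ equal $1$ for $r\le2$, vanish for $r\ge\sqrt L$, and be linear in $\ln r$ in between. Then $\sum|\nabla\theta|^2\le C\delta$. Let $\theta_{ik}$ be the maximum of $\theta$ over all pairs other than $(i,k)$, and put

$$
Z'=\sum_{i<k}\theta_{ik}\zeta_{ik},\qquad\tilde\Psi=\Phi+Z-Z'.
$$

Let $B$ be the set of configurations with one pair at distance at most $2$ and another pair at distance less than $\sqrt L$. Outside $B$, we have $\tilde\Psi=\Phi+\zeta_{ik}$ whenever $r_{ik}\le2$. Let $\Psi$ be $\tilde\Psi$ set to zero at coinciding positions. Both $\tilde\Psi-\Psi$ and the potential terms in Eq. (B1) are then supported in $B$.

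The uniform probability of $B$ is at most $CN^4L^{-3}$, and that of the support of $\theta_{ik}$ is at most $CN^2/L$. Using the density bounds and $\|H_0\|\le CN$ in Eq. (B1), we obtain

$$
\langle\Psi,H\Psi\rangle\le E_W+2\|H_0^{1/2}Z'\|^2+O(N^CL^{-5/2}),\qquad\|\Psi\|\ge\|P\Psi\|\ge1-O(N^CL^{-1/2}).
$$

For each pair, dropping the indices, the lattice localization formula gives

$$
\langle\theta\zeta,H_0\theta\zeta\rangle\le|\langle\theta^2\zeta,H_0\zeta\rangle|+\frac J2\sum_{X\to X'}[\theta(X)-\theta(X')]^2\,|\zeta(X)\zeta(X')|,
$$

where the sum runs over single hops.

The first term is $O(N^2L^{-3})$, because $H_0\zeta_{ik}=W_{ik}\Phi-\sigma_{ik}$. In the second, bound the squared difference of the maximum by the sum of the squared differences for the other pairs. The separations of two distinct pairs are independent under the uniform measure. Each other pair therefore contributes at most $C(\delta/L^2)\,\delta^2$.

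The triangle inequality now gives $\|H_0^{1/2}Z'\|^2\le CN^6\delta^3L^{-2}$. Since $N\le\ln L$, the errors of higher order in $1/L$ are smaller. The ground-state energy thus satisfies

$$
E\le E_W+CN^6\delta^3L^{-2}. \tag{B2}
$$

**Lower bound.** Now let $\Psi$ be a normalized ground state. Put $\Phi=P\Psi$ and $\Psi'=\Psi-\Phi$. Equation (B1) gives

$$
E\ge\langle\Phi,W\Phi\rangle+cL^{-2}\|\Psi'-Z\|^2-CN^4L^{-4}.
$$

We also have

$$
1-\|\Phi\|^2=\|\Psi'\|^2\le2\|\Psi'-Z\|^2+CN^4\delta^2,
$$

and $E_W=o(L^{-2})$. Combining these with Eq. (B2) yields

$$
\langle\Phi,(W-E_W)\Phi\rangle+cL^{-2}\|\Psi'-Z\|^2\le CN^6\delta^3L^{-2}. \tag{B3}
$$

**Order parameters.** Since $N^4\delta\to0$, Eq. (B3) gives $\|\Psi'\|\to0$. This proves condensation.

By Eq. (A2), $\varepsilon_1-\varepsilon_0$ has the sign of $\lambda_0-\lambda_1$, and its modulus is at least $c\delta^2L^{-2}$. Equations (9) and (B3) then show that $\langle\ell^2\rangle/N^2$ tends to $0$ for $U_2>U_2^c$ and to $1$ for $U_2<U_2^c$.

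Finally, $\boldsymbol\tau_i\cdot\boldsymbol\tau_k=1$ on symmetric zero-mode states. On such states,

$$
P(D_x^2+D_y^2)P=2N+\frac12\sum_{i\ne k}\big(1-\tau_{2,i}\tau_{2,k}\big)=2N+\frac{N^2-\ell^2}2 .
$$

Both $D_x$ and $D_y$ have norm at most $N$, so replacing $\Psi$ by $\Phi$ changes $\langle D_x^2+D_y^2\rangle$ by $o(N^2)$. This completes the proof. ∎
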